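# An elementary proof of the Anceschi–Zhu theorems for a nonlinear kinetic Fokker–Planck equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of global existence, smoothing, uniqueness and decay for $(\partial_t+v\cdot\nabla_x)f=\rho_f^\beta\,\nabla_v\cdot(\nabla_vf+vf)$ with initial data below a Maxwellian. The proof uses energy estimates, Plancherel's theorem and two explicit barriers. It needs no kinetic De Giorgi, Harnack or Schauder theory. We also shorten the proof of the quantitative diffusion limit, and show that it holds uniformly in time without a Maxwellian lower bound.

## 1. Results

Fix $d\ge1$, $\beta\in[0,1]$ and $0<\lambda<\Lambda$. Let $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$, $d\mu=\mu\,dv$, and
$$T=\partial_t+v\cdot\nabla_x,\qquad L=\Delta_v-v\cdot\nabla_v,\qquad \langle h\rangle=\int h\,d\mu .$$
With $f=\mu h$ and $\rho_f=\langle h\rangle$, the Cauchy problem reads
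$$Th=\langle h\rangle^\beta Lh,\qquad h(0)=h_{\rm in}.\tag{1}$$
Here $x\in\Omega=\mathbb T^d$ or $\mathbb R^d$. We regard functions on a torus as periodic functions. The norm of $L^2(dx\,d\mu)$ is written $\|\cdot\|$.

A *solution* is a bounded, nonnegative classical solution. That is, $h$ is continuous up to $t=0$, and for $t>0$ the functions $\nabla_vh$, $\nabla_v^2h$ and $Th$ are continuous and satisfy (1). Here $Th$ is the derivative along free trajectories. Boundedness of $h$ means that $f$ lies below some Maxwellian.

**Theorem 1.** *Let $h_{\rm in}$ be continuous, with $0\le h_{\rm in}\le\Lambda$. Then (1) has a global solution $0\le h\le\Lambda$ with the following properties.*

*(a) For $\nu\in(0,1)$, $k\in\mathbb N$ and compact $K\subset(0,\infty)\times\Omega$,*
$$\|\mu^{1-\nu}h\|_{C^k(K\times\mathbb R^d)}\le C(d,\beta,\Lambda,\nu,k,K,h_{\rm in}).$$

*(b) If $\mu h_{\rm in}\in C^\alpha(\Omega\times\mathbb R^d)$ for some $\alpha\in(0,1)$, and $\langle h_{\rm in}\rangle\ge\lambda$, then $h$ is the only solution.*

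*(c) If $\Omega=\mathbb T^d$, $h_{\rm in}\ge\lambda$ and $M=\int h_{\rm in}\,dx\,d\mu$, then*
$$\|\mu^{1/2}(h(t)-M)\|_{C^k}\le C_ke^{-ct}\qquad(t\ge1).$$
*Here $c>0$ depends only on $d,\beta,\lambda,\Lambda$, and $C_k$ depends also on $k$.*

*(d) If $\Omega=\mathbb R^d$, $h_{\rm in}\ge\lambda$ and $m_0=\int|h_{\rm in}-M|\,dx\,d\mu<\infty$ for some $M>0$, then*
$$\|h(t)-M\|\le C(d,\beta,\lambda,\Lambda,M)(1+m_0)\,t^{-d/4}.$$

For the diffusion limit, let $\varphi''(z)=z^{-\beta}$ and $\varphi(1)=\varphi'(1)=0$, and set
$$\mathcal H(h|r)=\int\big[\varphi(h)-\varphi(r)-\varphi'(r)(h-r)\big]\,dx\,d\mu .$$
This is the relative entropy $\mathcal H_\beta$ of [AZ] divided by $2-\beta$.

**Theorem 2.** *Let $\Omega=\mathbb T^d$ and $\epsilon,\alpha\in(0,1)$. Let $h_{\rm in}$, which may depend on $\epsilon$, be as in Theorem 1(b). Let $\rho_{\rm in}\in C^\alpha(\mathbb T^d)$ take values in $[\lambda,\Lambda]$. Let $h_\epsilon$ and $\rho$ solve*
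$$\epsilon^2\partial_th_\epsilon+\epsilon v\cdot\nabla_xh_\epsilon=\langle h_\epsilon\rangle^\beta Lh_\epsilon,\qquad \partial_t\rho=\nabla\cdot(\rho^{-\beta}\nabla\rho)$$
*with these initial data. Then*
$$\sup_{t\ge0}\|h_\epsilon(t)-\rho(t)\|^2\le C\big(\mathcal H(h_{\rm in}|\rho_{\rm in})+\epsilon^\alpha\big),$$
*where $C$ depends only on $d,\beta,\lambda,\Lambda,\alpha$ and $\|\rho_{\rm in}\|_{C^\alpha}$.*

### Previous work

Liao, Wang and Yang [LWY] treated data near equilibrium. Imbert and Mouhot [IM] proved global well-posedness on the torus for $\beta=1$ and Sobolev data between two Maxwellians.

Theorem 1 is due to Anceschi and Zhu [AZ, Theorem 1.1]. Their Theorem 1.4 bounds $\|h_\epsilon(t)-\rho(t)\|$ by $Ce^{Ct}(\epsilon+\epsilon')^m$, for some $m>0$, when the initial entropy is at most $\epsilon'<1$. It gives a bound uniform in time if also $h_{\rm in}\ge\lambda$.

I know of no simpler proof of these results. Evans, Morris and Yoldaş [EMY] follow the same strategy for the diffusion limit of a BGK model, also under a Maxwellian lower bound.

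### What is new

The proof in [AZ] rests on the kinetic De Giorgi theorem and Harnack inequality [GIMV], Hölder estimates up to the initial time [Z], kinetic Schauder estimates [IM], and the bootstrap of [IS]. We use none of these.

* **Regularity.** The coefficient $a=\langle h\rangle^\beta$ is a function of a velocity average. Averages gain $1/2$ of an $x$-derivative, while $h$ gains $1/3$. This difference makes the high-order energy estimate sublinear, so that it closes from the $L^\infty$ bound alone; see (9). The same estimate supplies the gradient bound needed for uniqueness.
* **Positivity.** A Gaussian barrier replaces the Harnack chains.
* **Diffusion limit.** We compare $h_\epsilon(t)$ with $\rho(t+\epsilon^2)$. One Gronwall inequality then covers all times, with no separate initial-layer or hypocoercivity argument. Theorem 2 implies both parts of [AZ, Theorem 1.4] with $m=\alpha/2$. It also removes the lower bound from the second part, as those authors expected to be possible.

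Several ingredients are known, and we include their proofs. Lemma 3 is an averaging estimate of the type in [B, JP], proved by Bouchut's resolvent method. Alternating transport with spreading in velocity, and the barrier of Lemma 6, follow [HST, AZ]. The uniqueness argument by an integrable time singularity and the choice of entropy follow [AZ]. Section 6 combines $L^2$ hypocoercivity [DMS, BDMMS] with Fourier splitting [S].

Theorem 1 uses only textbook Sobolev and interpolation inequalities. Theorem 2 also uses, as [AZ] does, the classical theory of the uniformly parabolic limit equation, stated in (17).

## 2. Notation and calculus

The normalized Hermite polynomials $e_{\mathbf n}$, $\mathbf n\in\mathbb N^d$, form an orthonormal basis of $L^2(\mu)$. They satisfy $Le_{\mathbf n}=-|\mathbf n|e_{\mathbf n}$ and $\partial_{v_i}e_{\mathbf n}=\sqrt{n_i}\,e_{\mathbf n-1_i}$. The adjoint of $\partial_{v_i}$ is $v_i-\partial_{v_i}$. Define
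$$|g|_m=\|(1-L)^{m/2}g\|_{L^2(\mu)},\qquad \|u\|_s=\|(1+|D_x|^{2/3}-L)^{s/2}u\|.$$
In Fourier–Hermite variables, the second norm has weight $\omega^s$, where $\omega=(1+|\xi|^{2/3}+|\mathbf n|)^{1/2}$.

Both scales interpolate, by Hölder's inequality. The operators $v_i$ and $\partial_{v_i}$ cost one order in each scale, and $\partial_{x_i}$ costs three orders in the second. Comparing weights, and using $H^{2d/3}_x\subset L^\infty_x$, we have
$$\|u\|_{3k}\simeq\sum_{3|\gamma|+|\gamma'|\le3k}\|\partial_x^\gamma\partial_v^{\gamma'}u\|,\qquad \sup_x|u|_m\lesssim\|u\|_{m+2d}.\tag{2}$$

For $\partial=\partial_{x_i}$, on $\mathbb R^d$ or a torus, the Gagliardo–Nirenberg inequality is
$$I_j:=\|\partial^jg\|_{L^{2k/j}_x}\lesssim\|g\|_{L_x^\infty}^{1-j/k}\|\partial^kg\|_{L_x^2}^{j/k}\qquad(0\le j\le k).$$
It also holds for Hilbert-valued $g$, since integration by parts and Hölder's inequality give $I_j^2\lesssim I_{j-1}I_{j+1}$. With the chain rule, Leibniz's rule and Young's inequality, it yields the usual Moser estimates. For a smooth function $\Phi$, functions $\rho(x)$ and $a(x)$, and $\eta>0$,
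$$\|\partial^k\Phi(\rho)\|_{L^2}\le C\|\partial^k\rho\|_{L^2},\tag{3}$$
$$\|[\partial^k,a]\nabla_vu\|\le\eta\|\partial^k\nabla_vu\|+C_\eta\|\partial^ka\|_{L^2}\sup_x|u|_1.\tag{4}$$
The constants depend on $\rho$ and $a$ only through their $L^\infty$ norms.

Finally, if $Tu=aLu+F$ with $a=a(t,x)$, then
$$\begin{aligned}(T-aL)\partial_{x_i}^ku&=\partial_{x_i}^kF+L[\partial_{x_i}^k,a]u,\\ (T-aL)\partial_{v_i}^su&=\partial_{v_i}^sF-sa\,\partial_{v_i}^su-s\,\partial_{x_i}\partial_{v_i}^{s-1}u.\end{aligned}\tag{5}$$
We call $u$ *regular* if it is $C^1$ in time, including at $t=0$, for every norm $\|\cdot\|_s$. For periodic functions the norms are taken over one period.

## 3. The smoothing estimate

We work on $[0,\tau]\times\mathbb R^{2d}$ with $\tau\le1$, and write $[u]_s^2=\int_0^\tau\|u\|_s^2\,dt$.

In the next two lemmas, $u$ is regular, $u(0)=0$ and $Tu=aLu+F$. The coefficient $a(t,x)$ is smooth in $x$, is constant for large $|x|$, and satisfies $0<a_0\le a\le a_1$. Constants depend only on $d,a_0,a_1,k$.

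**Lemma 3.** $\ \sup_t\|u\|+[u]_1+\|\langle u\rangle\|_{L^2_tH_x^{1/2}}\lesssim[F]_{-1}$.

*Proof.* Put $G=Tu$ and $B=[u]_0+[\nabla_vu]_0+[G]_{-1}$. The energy identity and the bound $\|L(au)\|_{-1}\le a_1\|\nabla_vu\|$ give
$$\sup_t\|u\|+B\lesssim[F]_{-1}^{1/2}[u]_1^{1/2}+[F]_{-1}.$$
It therefore suffices to prove
$$[\,|D_x|^{1/3}u]_0+\||D_x|^{1/2}\langle u\rangle\|_{L^2_{t,x}}\lesssim B.\tag{6}$$

Take the Fourier transform in $x$. Frequencies $|\xi|\le1$ are controlled by $[u]_0$, so fix $\xi$ with $R=|\xi|^{1/3}\ge1$. Let $|\cdot|_*$ be the norm dual to $R|\phi|_0+|\nabla_v\phi|_0$. At this frequency set
$$X^2=\int_0^\tau|u|_0^2\,dt,\qquad B_\xi^2=\int_0^\tau\big(|u|_1^2+|G|_*^2\big)\,dt.$$
Then $\int_{|\xi|\ge1}B_\xi^2\,d\xi\lesssim B^2$.

Extend $u$ and $G$ by zero outside $[0,\tau]$. Let $\tilde u$ solve
$$(\partial_t+iv\cdot\xi+R^2)\tilde u=R^2u+G,\qquad \tilde u=0\ \text{ for }t\le0.$$
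Then $\tilde u=u$ on $[0,\tau]$. With $\theta$ dual to $t$, the time Fourier transform of $\tilde u$ is $q(R^2\hat u+\hat G)$, where
$$q=(R^2+i\ell)^{-1},\qquad \ell=\theta+v\cdot\xi.$$
Writing $e=\xi/|\xi|$, we have
$$|q|\le R^{-2},\qquad|\nabla_vq|\le R|q|,\qquad |q|_0^2\lesssim\int_{\mathbb R}\frac{dy}{R^4+R^6y^2}=\pi R^{-5},$$
$$\operatorname{Re}(R^2q)=R^{-1}e\cdot\nabla_v\arctan(\ell/R^2).$$

Pair $\tilde u$ with $u$ and take real parts:
$$X^2=\iint\operatorname{Re}(R^2q)|\hat u|^2\,d\mu\,d\theta+\operatorname{Re}\iint q\,\hat G\,\overline{\hat u}\,d\mu\,d\theta.$$
Integrate by parts in $v$ in the first term, using that $\arctan$ is bounded. Use duality in the second. This gives
$$X^2\lesssim R^{-1}XB_\xi+B_\xi\big(R^{-1}X+R^{-2}B_\xi\big),$$
so $X\lesssim R^{-1}B_\xi$.

For the average,
$$|\langle q(R^2\hat u+\hat G)\rangle|\le R^2|q|_0|\hat u|_0+2R|q|_0|\hat G|_*.$$
Hence $\|\langle u\rangle\|_{L^2_t}\lesssim R^{-1/2}X+R^{-3/2}B_\xi\lesssim R^{-3/2}B_\xi$. Integrating in $\xi$ proves (6). ∎

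For an integer $k\ge1$, put $s=3k$ and
$$N(u)=\sup_t\|u\|_s+[u]_{s+1}+\|\langle u\rangle\|_{L^2_tH_x^{k+1/2}}.$$

**Lemma 4.** $\displaystyle\ N(u)\lesssim[F]_{s-1}+\sum_i\Big\|\,\|\partial_{x_i}^ka\|_{L^2_x}\sup_x|u|_1\Big\|_{L^2_t}$.

*Proof.* Let $N_x$ be the sum of the left sides in Lemma 3 for $u$ and all $\partial_{x_i}^ku$. Let $N_v$ be the corresponding sum for all $\partial_{v_i}^su$. Comparing weights gives $N(u)\lesssim N_x+N_v$. By (5) and Lemma 3,
$$N_v\lesssim[F]_{s-1}+[u]_s+[\nabla_xu]_{s-2}.$$
Young's inequality gives
$$\omega^s+|\xi|\omega^{s-2}\le\eta\,\omega^{s+1}+C_\eta(1+|\xi|^{k+1/3}).$$
So the last two terms are bounded by $\eta N(u)+C_\eta N_x$. Taking $\eta$ small yields $N(u)\lesssim[F]_{s-1}+N_x$.

Since $\|Lg\|_{-1}\le\|\nabla_vg\|$, (5) and Lemma 3 also give
$$N_x\lesssim[F]_{s-1}+\sum_i\big\|[\partial_{x_i}^k,a]\nabla_vu\big\|_{L^2(dt\,dx\,d\mu)}.$$
Apply (4) and absorb its first term into $N(u)$. ∎

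**Proposition 5.** *Let $0\le h\le\Lambda$ be a regular periodic solution of (1), with any period. Suppose $\langle h\rangle\ge\lambda$ on $[t_0-\tau,t_0]\times\overline B_2(x_0)$, where $0<\tau\le1$. Then, for $k\ge2d+2$ and $m=3k-2d$,*
$$|h(t_0,x_0,\cdot)|_m\le C_k\,\tau^{-(m+2d+1)/2}.\tag{7}$$
*Moreover, for every multi-index $\gamma$ and every $\sigma>0$,*
$$|\partial_{t,x,v}^\gamma h(t_0,x_0,v)|\le C_{\gamma,\sigma,\tau}\,\mu(v)^{-\sigma}.\tag{8}$$
*Apart from their subscripts, the constants depend only on $d,\beta,\lambda,\Lambda$.*

*Proof.* Translate so that $t_0=\tau$ and $x_0=0$. The choice of $k$ gives $m>2k+1$, that is,
$$\frac{2k}{2k+1}+\frac1m<1.\tag{9}$$

Choose cutoffs $\zeta_j\in C_c^\infty(B_2;[0,1])$, $j\ge0$, with $\zeta_0=1$ on $B_1$, $\zeta_{j+1}=1$ on $\operatorname{supp}\zeta_j$, and $|\partial^\gamma\zeta_j|\lesssim2^{j|\gamma|}$. Let $\Phi$ be smooth, bounded between two positive constants, and equal to $z^\beta$ on $[\lambda,\Lambda]$. Set
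$$p=\tfrac{s+1}2,\qquad u_j=t^p\zeta_jh,\qquad a_{(j)}=\Phi(\zeta_{j+1}\langle h\rangle).$$
Then
$$Tu_j=a_{(j)}Lu_j+pt^{-1}u_j+(v\cdot\nabla\zeta_j)u_{j+1}.$$

We bound each term in Lemma 4 by interpolating against $0\le h\le\Lambda$. Since $(s-1)/(s+1)=1-1/p$, the source terms satisfy
$$\|t^{-1}u_j\|_{s-1}\lesssim t^{p-1}\|\zeta_jh\|_{s+1}^{1-1/p}=\|u_j\|_{s+1}^{1-1/p},$$
$$\|(v\cdot\nabla\zeta_j)u_{j+1}\|_{s-1}\lesssim2^{(k+1)j}\|u_{j+1}\|_s\lesssim2^{(k+1)j}\|u_{j+1}\|_{s+1}^{s/(s+1)}.$$
For the nonlinear term, use (3), the inequality $|g|_1\le|g|_0^{1-1/m}|g|_m^{1/m}$, and (2):
$$\begin{aligned}\|\partial_{x_i}^ka_{(j)}\|_{L^2}\sup_x|u_j|_1&\lesssim t^p\,\|\zeta_{j+1}\langle h\rangle\|_{H^{k+1/2}}^{2k/(2k+1)}\,\|\zeta_jh\|_s^{1/m}\\&\le\|\langle u_{j+1}\rangle\|_{H^{k+1/2}}^{2k/(2k+1)}\,\|u_j\|_s^{1/m}.\end{aligned}$$
The last step uses (9) and $t\le1$.

All three bounds have total degree less than one. Put $Y_j=1+\max_{i\le j}N(u_i)$. Lemma 4 and Hölder's inequality in time give, for some $\vartheta=\vartheta(d,k)<1$,
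$$Y_j\le C\,2^{(k+1)j}\,Y_{j+1}^\vartheta.$$
Since $h$ is regular, $\log Y_j=O(j)$, so $\vartheta^j\log Y_j\to0$. Iteration therefore gives
$$\log Y_0\le\sum_{j\ge0}\vartheta^j\log\big(C\,2^{(k+1)j}\big)\le C'.$$
Thus $\|\zeta_0h(\tau)\|_{3k}\lesssim\tau^{-(3k+1)/2}$, and (7) follows from (2).

We have $\nabla_v(\mu^{1/2}g)=\mu^{1/2}(\nabla_v-v/2)g$, and $k$ is arbitrarily large. Sobolev embedding therefore bounds every $(x,v)$-derivative of $h(\tau)$ by $C\mu^{-1/2}$ on $B_1\times\mathbb R^d$. On the unit ball centred at $(0,v)$ this gives $\|h(\tau)\|_{C^l}\le C_l\,\mu(v)^{-1}$ for every $l$.

Now apply $\|h\|_{C^i}\lesssim\|h\|_{C^0}^{1-i/l}\|h\|_{C^l}^{i/l}$ with $l$ large. This proves (8) for derivatives in $(x,v)$. Time derivatives follow inductively from (1), because $\langle h\rangle\ge\lambda$ and $\sigma$ is arbitrary. ∎

## 4. Two barriers

We use the weak maximum principle in the following form. Let $Q$ be a bounded open set intersected with $\{t\le t_1\}$, and let $a=\langle h\rangle^\beta$. Suppose $\phi$ is smooth in $Q$ and continuous on $\overline Q$. If $(T-aL)\phi\le0$ in $Q$ and $\phi\le h$ on $\overline Q\setminus Q$, then $\phi\le h$ in $Q$.

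Indeed, for $\eta>0$, a maximum of $\phi-h-\eta t$ at a point of $Q$ would give $(T-aL)(\phi-h)\ge\eta$ there, which is impossible.

**Lemma 6.** *There is $C_0=C_0(d,\beta,\Lambda)$ with the following property. Let $h\ge0$ solve $Th=aLh$ with $0\le a\le\Lambda^\beta$. Let $\tau>0$ and $0<\delta\le1$. If $h(t_0)\ge b\ge0$ on $\overline B_{\delta\tau}(x_0)\times\overline B_\delta(v_0)$, then*
$$h(t_0+\tau,x_0+\tau v_0,v_0)\ge b\big(1-C_0\delta^{-2}\tau(1+|v_0|)\big).$$

*Proof.* Take $t_0=0$ and $\psi=\tau^{-2}|x-x_0-tv|^2+|v-v_0|^2$. On $Q=\{0<t\le\tau,\ \psi<\delta^2\}$ we have $T\psi=0$, $|\nabla_v\psi|\le4$ and $\Delta_v\psi\le4d$. Hence $aL\psi\le C_0(1+|v_0|)$. Compare $h$ with
$$\phi=b\big(1-\delta^{-2}(\psi+C_0(1+|v_0|)t)\big).\qquad∎$$

Apply the lemma to $h$ and to $\Lambda-h$. For every solution $0\le h\le\Lambda$ of (1) we obtain
$$|h(t,x,v)-h_{\rm in}(x,v)|\le\operatorname*{osc}_{\overline B_{t(1+|v|)}(x)\times\overline B_\delta(v)}h_{\rm in}+C_0\Lambda\delta^{-2}t(1+|v|).\tag{10}$$

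**Proposition 7.** *Let $\mathcal F$ be a family of solutions on $[0,t_*)$ with values in $[0,\Lambda]$. Suppose their initial data have a common positive lower bound on some ball in $\mathbb R^{2d}$. Then they have a common positive lower bound on each compact subset of $(0,t_*)\times\mathbb R^{2d}$.*

*Proof.* Call a point *good* if $\mathcal F$ has a common positive lower bound near it. Lemma 6, with $\delta$ fixed and small, gives good points at arbitrarily small positive times. We must show that all points are good.

*Step 1: if $(t_1,x_0,v_0)$ is good, so is $(t_1,x_0,v_1)$ for every $v_1\ne v_0$.*

Choose $b>0$ and $0<r<|v_1-v_0|<R$ such that every $h\in\mathcal F$ satisfies $h\ge b$ whenever $|t-t_1|,|x-x_0|,|v-v_0|\le r$. For these $(t,x)$ we then have a common bound $a\ge a_0>0$. Put
$$V=1+R+|v_0|,\qquad\tau=\frac r{5V},\qquad y=t-t_1+\tau,\qquad w=v-v_0.$$
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,r/2]$ and to $1$ on $[r,\infty)$. On
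$$Q=\{0<y\le2\tau,\ |x-x_0|<r,\ r<|w|<R\}$$
define
$$\phi=b\Big(e^{-K|w|^2/y}-e^{-KR^2/y}-\chi(|x-x_0|+Vy)\Big).$$

The last term vanishes near $x=x_0$. Both subtracted terms are independent of $v$. Their $T$-derivatives are nonnegative, since $|v|\le V$. For $g=e^{-K|w|^2/y}$,
$$(T-aL)g=Ky^{-2}g\,\big((1-4aK)|w|^2+2ay(d-v\cdot w)\big)\le0$$
when $K$ is large, independently of $h\in\mathcal F$.

On $|w|=r$ we have $\phi\le b\le h$. On the rest of $\overline Q\setminus Q$ we have $\phi\le0$. Thus $h\ge\phi$ in $Q$, and $\phi$ is positive near $(t_1,x_0,v_1)$.

*Step 2: spreading in space.* By Step 1, the good set is $\mathcal G\times\mathbb R^d$ for an open set $\mathcal G$. Suppose that
$$\{t_0\}\times\overline B_\tau(x_0)\subset\mathcal G,\qquad \tau+|x-x_0|<1/C_0,\qquad t_0+\tau<t_*.$$
Apply Lemma 6 with $\delta=1$ at all base points near $(t_0,x_0,(x-x_0)/\tau)$. A common $b>0$ exists by compactness. We obtain $(t_0+\tau,x)\in\mathcal G$.

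Now take $(t_0,x_0)\in\mathcal G$ and any $(t_1,x_1)$ with $t_0<t_1<t_*$. Put $\tau=(t_1-t_0)/l$, with $l$ so large that $\{t_0\}\times\overline B_\tau(x_0)\subset\mathcal G$ and $2\tau+|x_1-x_0|/l<1/C_0$. By induction,
$$\{t_0+i\tau\}\times\overline B_\tau\big(x_0+\tfrac il(x_1-x_0)\big)\subset\mathcal G\qquad(0\le i\le l).$$
Hence $(t_1,x_1)\in\mathcal G$. Since $t_0$ can be arbitrarily small, all points are good. ∎

## 5. Existence and uniqueness

**Lemma 8.** *Let $h_{\rm in}$ be smooth and periodic in $x$, with bounded derivatives and values in $[\lambda,\Lambda]$. Then (1) has a global regular periodic solution with values in $[\lambda,\Lambda]$.*

*Proof.* Replace the coefficient by $a=\Phi(\langle h\rangle)$, with $\Phi$ as above. Project the equation onto finitely many Fourier–Hermite modes. The quadratic form
$$E_k=\|h\|^2+\sum_i\big(\|\partial_{x_i}^kh\|^2+\|\partial_{v_i}^kh\|^2\big)$$
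is equivalent to the squared norm of the ordinary Sobolev space $H^k(dx\,d\mu)$. It is diagonal in the Fourier–Hermite basis, so the projection drops out of its time derivative.

We have $\sup_x|h|_1^2\lesssim E_{d+1}$. Hence (3), (4) and (5) give
$$E_k'\lesssim E_k+\sum_i\|\partial_{x_i}^ka\|_{L^2}^2\sup_x|h|_1^2\le C_k(E_{d+1})\,E_k,$$
with increasing functions $C_k$. All $E_k$ therefore stay bounded on an interval whose length depends on the datum only through an upper bound for $E_{d+1}(0)$. The embeddings $H^{k+1}\subset H^k$ are compact, so a subsequence of the approximations converges to a regular solution on that interval.

Testing with $(h-\Lambda)_+$ and $(\lambda-h)_+$ gives $\lambda\le h\le\Lambda$. Thus $h$ solves (1). Away from $t=0$, (8) bounds $E_{d+1}$ uniformly for as long as the solution exists. We can therefore continue the solution by time steps of fixed length. ∎

### Proof of existence and of Theorem 1(a)

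If $h_{\rm in}\equiv0$, take $h=0$. Otherwise choose data $h^j_{\rm in}$ as in Lemma 8, converging locally uniformly to $h_{\rm in}$, with
$$\max\{\Lambda/j,\ \inf h_{\rm in}\}\le h^j_{\rm in}\le\Lambda.$$
To obtain them, cut off and mollify $(1-1/j)(\Lambda-h_{\rm in})$, and subtract the result from $\Lambda$. On $\mathbb T^d$, cut off only in $v$. On $\mathbb R^d$, also cut off in $x$ and periodize with a large period.

Proposition 7 bounds the corresponding solutions $h^j$ from below, locally in $t>0$ and uniformly for large $j$. Proposition 5 then bounds all their derivatives. A subsequence converges in $C^\infty_{\rm loc}(\{t>0\})$ to a function $h$ with $\inf h_{\rm in}\le h\le\Lambda$.

The averages converge locally uniformly, so $h$ satisfies the equation. Inequality (10) passes to the limit and gives continuity at $t=0$. Inequality (8), with $\sigma<1-\nu$, gives (a). ∎

The bounds (7) and (8) hold for this $h$ whenever $t_0>\tau$ and $\langle h\rangle\ge\lambda$ on the cylinder in Proposition 5. To see this, apply that proposition to $h^j$ with $\lambda/2$.

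### Proof of Theorem 1(b)

Let $\tilde h$ be another solution on $[0,t_*)$, and fix $t_1<t_*$. Increase $\Lambda$ so that it bounds both solutions. Constants may now depend on $t_1$ and $h_{\rm in}$.

*Step 1: behaviour near $t=0$.* Take $t\le1$ and $\delta=t^{1/4}$ in (10). Since $\mu h_{\rm in}\in C^\alpha$, the right side is at most $Ce^{|v|^2}t^{\alpha/4}$. The left side is also at most $\Lambda$, hence at most $Ce^{|v|^2/8}t^{\alpha/32}$. Thus, with $\kappa=\alpha/32$,
$$\sup_x|h(t)-h_{\rm in}|_0\lesssim t^\kappa.\tag{11}$$
The same estimate holds for $\tilde h$. It also holds for the mollification $g_t$ of $h_{\rm in}$ in $v$ at scale $t^{1/4}$, because $|g_t-h_{\rm in}|$ is bounded by the oscillation in (10). Moreover, $\sup_x|g_t|_m\lesssim t^{-m/4}$.

*Step 2: both densities have a positive lower bound on $[0,t_1]\times\mathbb R^d$.* For small times this follows from (11).

For later times, choose $V$ with $\Lambda\int_{|v|>V}d\mu\le\lambda/2$. For each $x$ there is $|v|\le V$ with $h_{\rm in}(x,v)\ge\lambda/2$. By uniform continuity, $h_{\rm in}\ge\lambda/4$ on a ball of fixed radius centred at $(x,v')$, with $v'$ in a fixed finite set. Apply Proposition 7 to the resulting finitely many families of $x$-translates of $h$ and $\tilde h$.

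*Step 3: $\Gamma(t)=\sup_x|h(t)|_1$ belongs to $L^2(0,t_1)$.* By Step 2 and (7), $\Gamma$ is bounded away from $t=0$. For $t\le1$, use (7) with $\tau=t/2$, together with Step 1:
$$|h|_1\le|g_t|_1+|h-g_t|_0^{1-1/m}|h-g_t|_m^{1/m}\lesssim t^{-1/4}+t^{-\frac12+\kappa-\frac{\kappa+2d+1}m}.$$
This is square integrable when $m$ is large.

*Step 4: energy estimate.* Let $w=h-\tilde h$, $a=\langle h\rangle^\beta$ and $\tilde a=\langle\tilde h\rangle^\beta$. By Step 2,
$$Tw=\tilde aLw+(a-\tilde a)Lh,\qquad\tilde a\ge c>0,\qquad|a-\tilde a|\lesssim|w|_0.$$
Put $\varpi(x)=e^{-\sqrt{1+|x|^2}}$ and $\zeta=\varpi(x)\chi(x/l,v/l)$, where $\chi$ is a compactly supported cutoff equal to one near the origin. For $W=\zeta w$, integration by parts over $\mathbb R^{2d}$ gives
$$\frac12\frac d{dt}\|W\|^2+\int\tilde a|\nabla_vW|^2=\int\Big(\tilde aw^2|\nabla_v\zeta|^2+wW\,T\zeta-(a-\tilde a)\nabla_vh\cdot\nabla_v(\zeta W)\Big).$$
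We have
$$|\nabla_v\zeta|\lesssim\varpi/l,\qquad|T\zeta|\le|v|\zeta+C|v|\varpi/l,\qquad\int|v|W^2\lesssim\|W\|\big(\|W\|+\|\nabla_vW\|\big).$$
Young's inequality therefore yields
$$\frac d{dt}\|W\|^2\lesssim(1+\Gamma^2)\|\varpi w\|^2+1/l.$$
Integrate in time and let $l\to\infty$. Step 3 and Gronwall's lemma give $w=0$. ∎

## 6. Decay: proof of Theorem 1(c) and (d)

Now $\lambda\le h\le\Lambda$, so (8) holds uniformly in $x$ and away from $t=0$. For smooth $\Psi$, with $a=\langle h\rangle^\beta$,
$$\partial_t\langle\Psi(h)\rangle+\nabla_x\cdot\langle v\Psi(h)\rangle=-a\langle\Psi''(h)|\nabla_vh|^2\rangle.\tag{12}$$
Let $w=h-M$. On the torus, (12) gives conservation of mass and
$$\frac d{dt}\|w\|^2=-2\int a|\nabla_vw|^2\,dx\,d\mu.\tag{13}$$

On $\mathbb R^d$, approximate $|\cdot-M|$ by smooth convex functions and test (12) with $e^{-\sigma|x|}$, $0<\sigma<1$. Splitting at $|v|=\sigma^{-1/2}$, we see that $I_\sigma=\int|w|e^{-\sigma|x|}dx\,d\mu$ satisfies
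$$I_\sigma'\le\sigma\int|v||w|e^{-\sigma|x|}dx\,d\mu\le\sigma^{1/2}I_\sigma+C\sigma.$$
Letting $\sigma\to0$ gives $\int|w(t)|\,dx\,d\mu\le m_0$, and hence $\|w(t)\|^2\lesssim m_0$. The same splitting shows that the flux term tends to zero for $\Psi(h)=w^2$. So (13) also holds on $\mathbb R^d$.

Define
$$n=\langle w\rangle,\quad J=\langle vw\rangle=\langle\nabla_vw\rangle,\quad S=\langle(v\otimes v-I)w\rangle=\langle v\otimes\nabla_vw\rangle,\quad D=\|\nabla_vw\|^2.$$
Then $\|J\|^2+\|S\|^2\lesssim D$, and
$$\partial_tn=-\nabla\cdot J,\qquad\partial_tJ=-\nabla n-\nabla\cdot S-aJ.\tag{14}$$
Let $A=\nabla(1-\Delta)^{-1}$, and put
$$X=\|An\|^2+\|\nabla An\|^2=\int\frac{|\xi|^2}{1+|\xi|^2}|\hat n|^2\,d\xi,$$
with a sum in place of the integral on the torus. By (14), read in Fourier variables,
$$\frac d{dt}(J,An)=-X+(S,\nabla An)-(aJ,An)-(J,A\nabla\cdot J)\le-\tfrac12X+CD.$$
For small $\eta>0$, set $E=\|w\|^2+\eta(J,An)$. By (13) and the spectral gap of $L$,
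$$E\simeq\|w\|^2\le D+\|n\|^2,\qquad E'\le-c(D+X).\tag{15}$$

On the torus, $n$ has mean zero, so $\|n\|^2\le2X$ and $E$ decays exponentially. By (8), $g=\mu^{1/2}w$ is bounded in every $H^l(dx\,dv)$ for $t\ge1$. For $l>k+d$,
$$\|g\|_{C^k}\lesssim\|g\|_{L^2}^{1/2}\|g\|_{H^{2l}}^{1/2}.$$
This proves (c).

On $\mathbb R^d$ we have $|\hat n|\lesssim m_0$. Splitting at $|\xi|=R\le1$ gives $\|n\|^2\le2R^{-2}X+CR^dm_0^2$. Thus (15) implies
$$E'\le-c_1R^2E+CR^{d+2}m_0^2.\tag{16}$$
Choose $R^2=d/(d+c_1t)$. Then (16) gives
$$\big((d+c_1t)^dE\big)'\lesssim(d+c_1t)^{d/2-1}m_0^2.$$
Hence $E\lesssim(m_0+m_0^2)(1+t)^{-d/2}$, which proves (d). ∎

## 7. The diffusion limit: proof of Theorem 2

### The limit equation

We use the following classical facts about uniformly parabolic equations [LSU, Chapters III–V]. The solution $\rho$ is continuous for $t\ge0$, is smooth for $t>0$, and takes values in $[\lambda,\Lambda]$. For $i+j\ge1$ and $R^2<t$, it satisfies the scale-invariant interior estimate
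$$R^{2i+j}|\partial_t^i\nabla^j\rho(t,x)|\le C(i,j,d,\beta,\lambda,\Lambda)\operatorname*{osc}_{[t-R^2,t]\times B_R(x)}\rho.\tag{17}$$
Since $\rho$ is viewed as a function on $\mathbb R^d$, large $R$ is allowed.

Take $R^2=t/2$. We bound the oscillation in two ways.

First, (17) gives $|\nabla\rho|\lesssim t^{-1/2}$. By periodicity and conservation of mass, the oscillation is $O(t^{-1/2})$.

Second, $q=\varphi'(\rho)$ solves $\partial_tq=\rho^{-\beta}\Delta q$. This equation has the supersolution $(|x-x_0|^2+2d\lambda^{-\beta}t)^{\alpha/2}$. Comparison gives $|\rho(t,x)-\rho_{\rm in}(x_0)|\lesssim(|x-x_0|^2+t)^{\alpha/2}$, so the oscillation is also $O(t^{\alpha/2})$.

Therefore
$$|\partial_t^i\nabla^j\rho(t)|\lesssim t^{-i-j/2}\,\Theta(t),\qquad\Theta(t)=\min\{t^{\alpha/2},t^{-1/2}\}.\tag{18}$$
Set
$$r(t)=\rho(t+\epsilon^2),\qquad U=r^{-\beta}\nabla r,\qquad W=r^{-\beta}U,\qquad b(t)=\frac{\Theta(t+\epsilon^2)}{t+\epsilon^2}.$$
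From (18),
$$\begin{gathered}|r-\rho|+\epsilon|W|\lesssim\epsilon^\alpha,\qquad|U|^2+|\nabla W|+\epsilon|\partial_tW|\lesssim b,\\ \|b\|_{L^1(0,\infty)}\lesssim1,\qquad\epsilon\|b\|_{L^2(0,\infty)}\lesssim\epsilon^\alpha.\end{gathered}\tag{19}$$

### Dissipation and moments

The function $h_\epsilon(\epsilon^2t,\epsilon x,v)$ solves (1). By Theorem 1 and Proposition 7, $h:=h_\epsilon$ is positive and smooth for $t>0$, and satisfies bounds of the form (8) locally in time. We use this only to justify the computations. Put
$$n=\langle h\rangle,\quad J=\epsilon^{-1}\langle vh\rangle,\quad S=\langle(v\otimes v-I)h\rangle,\quad\mathcal D=\epsilon^{-2}n^\beta\langle h^{-\beta}|\nabla_vh|^2\rangle.$$
As in (14),
$$\partial_tn=-\nabla\cdot J,\qquad\epsilon^2\partial_tJ=-\nabla n-\nabla\cdot S-n^\beta J.\tag{20}$$
Apply the rescaled identity (12) to $\varphi(\cdot+\eta)$ and let $\eta\downarrow0$. This gives
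$$\frac d{dt}\int\langle\varphi(h)\rangle\,dx=-\int\mathcal D\,dx,\qquad\text{so}\qquad\int_0^\infty\!\!\int\mathcal D\,dx\,dt\lesssim1.\tag{21}$$

Since $J=\epsilon^{-1}\langle\nabla_vh\rangle$ and $\langle h^\beta\rangle\le n^\beta$, Cauchy–Schwarz gives $|J|^2\le\mathcal D$. Also $\epsilon|J|+|S|\lesssim1$.

Where $n\ge\lambda/2$, the formula $S=\langle v\otimes\nabla_vh\rangle$ gives $|S|\lesssim\epsilon\mathcal D^{1/2}$. Elsewhere $|n-r|\ge\lambda/2$. Thus, with no lower bound on $n$,
$$|S|\lesssim\epsilon\mathcal D^{1/2}+(n-r)^2.\tag{22}$$

### Relative entropy

Let $H(t)=\mathcal H(h(t)|r(t))$. Since $\varphi''\ge\Lambda^{-\beta}$ on $(0,\Lambda]$,
$$\|n-r\|^2\le\|h-r\|^2\le2\Lambda^\beta H.\tag{23}$$
The $r$-derivative of the entropy integrand is $-r^{-\beta}(h-r)$, which is bounded for $r\in[\lambda,\Lambda]$. So (19) gives $H(0)\le\mathcal H(h_{\rm in}|\rho_{\rm in})+C\epsilon^\alpha$.

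Put $z=n/r$. Unmarked integrals below are over $\mathbb T^d$. By (20) and (21),
$$H'=-\int\mathcal D-\int J\cdot U-\int r^{-\beta}(n-r)\partial_tr,$$
$$\epsilon^2\frac d{dt}\int J\cdot W=\int n\,\nabla\cdot W-\int z^\beta J\cdot U+\int\big(S:\nabla W+\epsilon^2J\cdot\partial_tW\big).$$
We have $\nabla\cdot W=r^{-\beta}\partial_tr-\beta r^{-1}|U|^2$ and $\int r\,\nabla\cdot W=-\int|U|^2$. Adding the two identities therefore gives
$$\frac d{dt}\Big(H+\epsilon^2\int J\cdot W\Big)=-\int\mathcal Q+\int\big(S:\nabla W+\epsilon^2J\cdot\partial_tW\big),$$
where
$$\mathcal Q=\mathcal D+(1+z^\beta)J\cdot U+\big(1+\beta(z-1)\big)|U|^2.$$
For $z\ge0$ and $\beta\in[0,1]$,
$$\tfrac14(1+z^\beta)^2=z^\beta+\tfrac14(z^\beta-1)^2\le1+\beta(z-1)+\tfrac14(z-1)^2.$$
Using $\mathcal D\ge|J|^2$ and completing the square, we get $\mathcal Q\ge-\frac14(z-1)^2|U|^2$. Hence (19), (22) and (23) imply
$$\frac d{dt}\Big(H+\epsilon^2\int J\cdot W\Big)\le CbH+C\epsilon b\Big(\int\mathcal D\Big)^{1/2}.$$

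Integrate in time. The correction $\epsilon^2\int J\cdot W$ is $O(\epsilon^\alpha)$ by (19). The last term has time integral $O(\epsilon^\alpha)$ by Cauchy–Schwarz, (19) and (21). Thus
$$H(t)\le\mathcal H(h_{\rm in}|\rho_{\rm in})+C\epsilon^\alpha+C\int_0^tb(t')H(t')\,dt'.$$
Since $\|b\|_{L^1(0,\infty)}\lesssim1$, Gronwall's lemma gives $\sup_{t\ge0}H\lesssim\mathcal H(h_{\rm in}|\rho_{\rm in})+\epsilon^\alpha$. Together with (23) and $|r-\rho|\lesssim\epsilon^\alpha$, this proves Theorem 2. ∎

## References

[AZ] F. Anceschi, Y. Zhu, *On a spatially inhomogeneous nonlinear Fokker–Planck equation: Cauchy problem and diffusion asymptotics*, Anal. PDE 17 (2024), 379–420; arXiv:2102.12795.

[B] F. Bouchut, *Hypoelliptic regularity in kinetic equations*, J. Math. Pures Appl. 81 (2002).

[BDMMS] E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, *Hypocoercivity without confinement*, Pure Appl. Anal. 2 (2020).

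[DMS] J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015).

[EMY] J. Evans, D. Morris, H. Yoldaş, *On a class of nonlinear BGK-type kinetic equations with density dependent collision rates*, arXiv:2503.14225.

[GIMV] F. Golse, C. Imbert, C. Mouhot, A. Vasseur, *Harnack inequality for kinetic Fokker–Planck equations with rough coefficients and application to the Landau equation*, Ann. Sc. Norm. Super. Pisa 19 (2019).

[HST] C. Henderson, S. Snelson, A. Tarfulea, *Self-generating lower bounds and continuation for the Boltzmann equation*, Calc. Var. PDE 59 (2020).

[IM] C. Imbert, C. Mouhot, *The Schauder estimate in kinetic theory with application to a toy nonlinear model*, Ann. H. Lebesgue 4 (2021).

[IS] C. Imbert, L. Silvestre, *Global regularity estimates for the Boltzmann equation without cut-off*, J. Amer. Math. Soc. 35 (2022).

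[JP] P.-E. Jabin, B. Perthame, *Regularity in kinetic formulations via averaging lemmas*, ESAIM Control Optim. Calc. Var. 8 (2002), 761–774.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[LWY] J. Liao, Q. Wang, X. Yang, *Global existence and decay rates of the solutions near Maxwellian for non-linear Fokker–Planck equations*, J. Stat. Phys. 173 (2018).

[S] M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 88 (1985).

[Z] Y. Zhu, *Velocity averaging and Hölder regularity for kinetic Fokker–Planck equations with general transport operators and rough coefficients*, SIAM J. Math. Anal. 53 (2021).
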